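\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow,cmtip]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ck}{\mathcal K}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ox}{\otimes}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On associative laws and normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the normalization theorem of Lack and Street, according to which the modules over the unit of a suitable skew monoidal category form a universal right normal skew monoidal category. The proof rests on the fact that monoidal functors preserve associative laws. Applied to the Cayley functor, this produces the associativity map for modules; applied to a functor with right normal domain, it produces the universal property.
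\end{abstract}

\maketitle

\section{Introduction}

If $\cc$ is a skew monoidal category \cite{Sz-skew} with unit $I$, then the right unit map $\rho\colon X\to X\ox I$ need not be invertible, and so a right action of $I$ on $X$ is genuine structure. Objects with such an action are called {\em $I$-modules}. Two of them can be tensored over $I$ by forming a coequalizer
$$q\colon X\ox Y\to X\wedge Y.$$

This construction is due to Lack and Street \cite{LS} and, independently, to Szlach\'anyi, whose account \cite[Theorem~4.2]{Sz-modules} assumes that $\cc$ has all reflexive coequalizers. It is used in \cite{LS} to compare two descriptions of monads, and it reappears in the study of operadic categories \cite[Section~9]{Lack}. Our purpose is to give a simpler proof of the normalization theorem \cite[Theorem~8.1]{LS}:

\begin{quote}
If the coequalizers $q$ exist and are preserved by tensoring on the right, then the $I$-modules form a skew monoidal category with invertible right unit map, and this is universal among such categories with a monoidal functor to $\cc$.
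\end{quote}

\noindent
The precise statement is Theorem~\ref{thm:main} below.

In \cite{LS} there are separate diagram chases for the module structure on $X\ox Y$, for each of the two stages in the construction of the associativity map, and for the universal property. The four unit axioms are also verified one at a time. We replace the first group of arguments by a single calculation. To be an action, to be balanced over $I$, and to be $I$-linear are all {\em associative laws}: equations of the shape $(ab)c=a(bc)$ involving four possibly different products. Monoidal functors preserve such laws, and we need only apply this to $X\mapsto -\ox X$ and to the functor which is to be factorized. The five axioms are then inherited from $\cc$ all together, because each has a left-bracketed domain. No coherence theorem is used.

Only this way of verifying the theorem is offered as new. The constructions are those of \cite{LS,Sz-modules}, and the action of $\cc$ on its modules is made explicit in \cite[Example~2.3]{Sz-modules}. The Cayley functor is standard, as is the transfer of axioms along epimorphisms, and our basic calculation is the familiar one which shows that monoidal functors preserve monoids. The notation for substitution comes from multicategories, which were related to skew monoidal categories by Bourke and Lack \cite{BL}.

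In the last section we deduce the comparison between monads and mw-monads of \cite[Theorem~8.2]{LS}. The description of warpings as pseudomonads in \cite[Corollary~5.3]{LS}, derived there using \cite{MW}, is independent of normalization and is not treated here.

\section{Review of skew monoidal categories}

We write $XY$ for the tensor product of objects $X$ and $Y$, and $\circ$ for composition. A {\em skew monoidal category} has a tensor product functor, an object $I$, and natural maps $\alpha\colon(XY)Z\to X(YZ)$, $\lambda\colon IX\to X$, and $\rho\colon X\to XI$, such that
\begin{align*}
(1\ox\alpha)\circ\alpha\circ(\alpha\ox1)&=\alpha\circ\alpha &&\text{on $((WX)Y)Z$} \tag{S1}\\
(1\ox\lambda)\circ\alpha\circ(\rho\ox1)&=1 &&\text{on $XY$} \tag{S2}\\
\lambda\circ\alpha&=\lambda\ox1 &&\text{on $(IX)Y$} \tag{S3}\\
\alpha\circ\rho&=1\ox\rho &&\text{on $XY$} \tag{S4}\\
\lambda\circ\rho&=1 &&\text{on $I$.} \tag{S5}
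\end{align*}
It is {\em right normal} if $\rho$ is invertible.

A {\em monoidal functor} is a functor $M$ with natural maps $M_2\colon MX\ox MY\to M(XY)$ and a map $M_0\colon I\to MI$, such that
\begin{align*}
M\alpha\circ M_2\circ(M_2\ox1)&=M_2\circ(1\ox M_2)\circ\alpha \tag{M1}\\
M\lambda\circ M_2\circ(M_0\ox1)&=\lambda \tag{M2}\\
M_2\circ(1\ox M_0)\circ\rho&=M\rho. \tag{M3}
\end{align*}
It is {\em normal} if $M_0$ is invertible. A morphism of monoidal functors is a natural transformation $\theta\colon M\to M'$ with $\theta\circ M_2=M'_2\circ(\theta\ox\theta)$ and $\theta\circ M_0=M'_0$.

\begin{example}\label{ex:Cayley}
Regard $[\cc,\cc]$ as a strict monoidal category with $F\ox G=G\circ F$. The {\em Cayley functor} $R\colon\cc\to[\cc,\cc]$ sends $X$ to $-\ox X$. It is monoidal, with $R_2=\alpha$ and $R_0=\rho$: conditions (M1), (M2), and (M3) are exactly (S1), (S2), and (S4).
\end{example}

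\section{Associative laws}

Given maps $f\colon XY\to P$, $g\colon PZ\to W$, $h\colon YZ\to Q$, and $k\colon XQ\to W$ in a skew monoidal category, there are two maps $(XY)Z\to W$, namely
$$g\circ_1f=g\circ(f\ox1)\qquad\text{and}\qquad k\circ_2h=k\circ(1\ox h)\circ\alpha.$$
An {\em associative law} is an equation $g\circ_1f=k\circ_2h$. For a monoidal functor $M$, put $\bar f=Mf\circ M_2\colon MX\ox MY\to MP$.

\begin{lemma}\label{lem:law}
If $g\circ_1f=k\circ_2h$, then $\bar g\circ_1\bar f=\bar k\circ_2\bar h$.
\end{lemma}

\begin{proof}
By naturality of $M_2$, the given law, (M1), and naturality again,
\begin{align*}
\bar g\circ_1\bar f
&=M(g\circ_1f)\circ M_2\circ(M_2\ox1)\\
&=Mk\circ M(1\ox h)\circ M\alpha\circ M_2\circ(M_2\ox1)\\
&=Mk\circ M(1\ox h)\circ M_2\circ(1\ox M_2)\circ\alpha
=\bar k\circ_2\bar h.\qedhere
\end{align*}
\end{proof}

When $M$ is the Cayley functor, $\bar f$ is the natural transformation whose component at $A$ is
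$$f^A=(1_A\ox f)\circ\alpha\colon(AX)Y\to AP.$$
In this notation $k\circ_2h=k\circ h^X$. The two sides of the law provided by the lemma have components $g^A\circ(f^A\ox1)$ and $k^A\circ h^{AX}$, and so we obtain:

\begin{corollary}\label{cor:law}
If $g\circ_1f=k\circ_2h$, then $g^A\circ_1f^A=k^A\circ_2h$ for every $A$.
\end{corollary}

Three kinds of associative law will concern us.

\begin{definition}
An {\em $I$-module}, or just {\em module}, is an object $X$ with a map $x\colon XI\to X$ such that $x\circ\rho=1$ and
$$x\circ_1x=x\circ_2\lambda.$$
A map $f\colon XY\to Z$ is
\begin{itemize}
\item {\em balanced}, for a module $(X,x)$, if $f\circ_1x=f\circ_2\lambda$;
\item {\em linear}, for modules $(Y,y)$ and $(Z,z)$, if $z\circ_1f=f\circ_2y$.
\end{itemize}
\end{definition}

The modules are the algebras for the monad $-\ox I$ of \cite{Sz-skew}, which has unit $\rho$ and multiplication $\lambda^X\colon(XI)I\to XI$. We write $\cc^I$ for their category, and $U\colon\cc^I\to\cc$ for the forgetful functor.

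\begin{proposition}\label{prop:modules}
Let $A$ be any object of $\cc$.
\begin{enumerate}[\upshape(a)]
\item If $(Y,y)$ is a module, then so is $(AY,y^A)$, functorially in $A$ and $Y$. The module maps out of it are the linear maps.
\item If $f$ is balanced, so is $f^A$. If $f$ is linear, so is $f^A$.
\item $(I,\lambda)$ is a module, and $\lambda\colon IY\to Y$ is balanced and linear for each module $Y$.
\item $f^A\circ_1\lambda^A=\lambda^A\circ_2f$ for every $f\colon XY\to Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The corollary, applied to the three laws in the definition, gives (b) and the associative law in (a). The unit law in (a) follows from (S4), functoriality follows from naturality of $\alpha$, and the last claim holds since $f\circ_2y=f\circ y^A$.

By (S3) and naturality of $\lambda$, every $f\colon XY\to Z$ satisfies $f\circ_1\lambda=\lambda\circ_2f$. The corollary turns this into (d). The cases $f=\lambda_I$, $f=\lambda_Y$, and $f=y$ are the three associative laws in (c), and the unit law for $I$ is (S5).
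\end{proof}

\section{Normalization}

For modules $(X,x)$ and $(Y,y)$, consider the pair
\begin{equation}\label{eq:pair}
\xymatrix@C3pc{(XI)Y\ar@<0.6ex>[r]^-{x\ox1}\ar@<-0.6ex>[r]_-{\lambda^X}&XY.}
\end{equation}
By Proposition~\ref{prop:modules} it lies in $\cc^I$, and by (S2) it is reflexive, with common section $\rho\ox1$. The maps which coequalize it are the balanced ones.

Assume that each such pair has a coequalizer $q\colon XY\to X\wedge Y$ in $\cc$ which is preserved by tensoring on the right. As in \cite{LS}, where $(q\ox1)\ox1$ is cancelled in the course of the proof, the tensoring may be repeated; see Remark~\ref{rmk:twice}. We use only that each $q\ox1_Z$ is a coequalizer of the tensored pair, and that each $(q\ox1_Z)\ox1_W$ is an epimorphism.

These coequalizers lift to $\cc^I$ in the usual way \cite{Linton}. Since $q\ox1_I$ is a coequalizer, there is a unique $c\colon(X\wedge Y)I\to X\wedge Y$ with $c\circ(q\ox1)=q\circ y^X$. The module axioms for $c$ follow from those for $y^X$ on cancelling $q$ and $(q\ox1_I)\ox1_I$. Moreover, if $e$ and $h\circ e$ are module maps and $e\ox1_I$ is an epimorphism in $\cc$, then $h$ is a module map. Taking $e=q$ and $e=q\ox1_Z$, we conclude:

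\begin{quote}
$(*)$ In $\cc^I$, each pair \eqref{eq:pair} has a coequalizer $q$. For all modules $Z$ and $W$, this coequalizer is preserved by $-\ox Z\colon\cc^I\to\cc^I$, and $(q\ox1_Z)\ox1_W$ is an epimorphism in $\cc^I$.
\end{quote}

\noindent
From now on we use only $(*)$. It gives a functor $\wedge\colon\cc^I\times\cc^I\to\cc^I$ for which $q$ is natural.

We claim that there are module maps $\alpha'$, $\lambda'$, and $\rho'$, the last invertible, with
\begin{equation}\label{eq:constraints}
\alpha'\circ q\circ(q\ox1)=q\circ(1\ox q)\circ\alpha,
\qquad\lambda'\circ q=\lambda,
\qquad\rho'=q\circ\rho.
\end{equation}
They are then unique and natural, since $q$ and $q\ox1$ are epimorphisms.

The map $\lambda'$ exists by Proposition~\ref{prop:modules}(c). When $Y=I$, the pair \eqref{eq:pair} is the canonical presentation of the algebra $(X,x)$ by free algebras, and so has coequalizer $x$ \cite[Section~VI.7]{CWM}. Thus there is an isomorphism $\rho'\colon X\to X\wedge I$ with
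\begin{equation}\label{eq:rho}
\rho'\circ x=q,
\end{equation}
and composing with $\rho$ gives $\rho'=q\circ\rho$.

For $\alpha'$, write $p$ for the quotient map $YZ\to Y\wedge Z$. This is balanced and linear, hence so is $p^X$, and hence so is
$$t=q\circ p^X\colon(XY)Z\to X\wedge(Y\wedge Z).$$
By Proposition~\ref{prop:modules}(d), the fact that $q$ is balanced, and naturality of $p^A$ in $A$,
$$t\circ(\lambda^X\ox1)=q\circ\lambda^X\circ p^{XI}=q\circ(x\ox1)\circ p^{XI}=t\circ((x\ox1)\ox1).$$
Therefore $t=s\circ(q\ox1)$ for a module map $s\colon(X\wedge Y)Z\to X\wedge(Y\wedge Z)$. Since $q$ is a module map, the balance equation for $s$ becomes that for $t$ on composing with the epimorphism $(q\ox1_I)\ox1_Z$. So $s$ is balanced, and $s=\alpha'\circ q$ for a module map $\alpha'$. This proves the claim.

Next we verify the five axioms. A bracketed word in modules has a value $v$ formed using $\ox$ and a value $v'$ formed using $\wedge$. Define $q_v\colon v\to v'$ to be the identity on single letters, including $I$, and put $q_{vw}=q\circ(q_v\ox q_w)$. Say that $a\colon v\to w$ {\em induces} $a'\colon v'\to w'$ if $a'\circ q_v=q_w\circ a$. This relation respects identities and composites and, by naturality of $q$, tensor products. By \eqref{eq:constraints} and naturality of $\alpha$, $\lambda$, and $\rho$, their components at any words induce the corresponding components of $\alpha'$, $\lambda'$, and $\rho'$. So the two sides of any axiom for $\wedge$ are induced by one map of $\cc$, and agree after composition with $q_v$, where $v$ is their domain. Each domain in (S1)--(S5) is left-bracketed with at most four letters. Hence $q_v$ is an identity or a composite of maps of the form $q$, $q\ox1$, and $(q\ox1)\ox1$, and may be cancelled.

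Thus $\cc^I$ is a right normal skew monoidal category. The equations \eqref{eq:constraints} are (M1)--(M3) for $U$, with $U_2=q$ and $U_0=1$.

For the universal property, let $M\colon\cd\to\cc$ be a monoidal functor with $\cd$ right normal. Write $r=\rho^{-1}$ in $\cd$, and define maps, natural in $X$, by
$$m_X=Mr\circ M_2\circ(1\ox M_0)\colon MX\ox I\to MX.$$
Suppose that $N\colon\cd\to\cc^I$ is a monoidal functor with $UN=M$, so that $N_0=M_0$ and $N_2\circ q=M_2$. If $n$ is the action on $NX$, then \eqref{eq:rho} and (M3) give
$$M_2\circ(1\ox M_0)=N_2\circ(1\wedge N_0)\circ\rho'\circ n=M\rho\circ n.$$
So $n=m_X$, and there is at most one such $N$.

To see that there is one, observe that (S2) and (S4) for $\cd$ can be written as associative laws
$$1_{XY}\circ_1r=1_{XY}\circ_2\lambda,\qquad r\circ_11_{XY}=1_{XY}\circ_2r.$$
Apply Lemma~\ref{lem:law}, and compose with $M_0$ in the place occupied by $MI$. Since $\bar 1_{XY}=M_2$, and $\bar\lambda\circ(M_0\ox1)=\lambda$ by (M2), the result is
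\begin{equation}\label{eq:M}
M_2\circ_1m_X=M_2\circ_2\lambda,\qquad m_{XY}\circ_1M_2=M_2\circ_2m_Y.
\end{equation}
The first equation for $Y=I$, preceded by $1\ox M_0$ and followed by $Mr$, is the associative law for $m_X$; the unit law follows from (M3). So $NX=(MX,m_X)$ defines a functor $N\colon\cd\to\cc^I$. Now \eqref{eq:M} says that $M_2$ is balanced and linear, whence $M_2=N_2\circ q$ for natural module maps $N_2$. Also $N_0=M_0$ is a module map: we have $r_I=\lambda_I$ by (S5), so (M2) gives
$$m_I\circ(M_0\ox1)=\lambda\circ(1\ox M_0)=M_0\circ\lambda.$$
By \eqref{eq:constraints}, conditions (M1), (M2), and (M3) for $N$ become those for $M$ on composing with the epimorphisms $q\circ(q\ox1)$, $q$, and $1$ respectively. Thus $N$ is monoidal and $UN=M$.

Finally, the components of a morphism $\theta\colon M\to M'$ of monoidal functors are module maps, by the formula for $m_X$. Cancelling $q$ shows that they form a morphism $N\to N'$ of monoidal functors. Since $U$ is faithful, this is the only one over $\theta$.

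We have proved:

\begin{theorem}\label{thm:main}
Let $\cc$ be a skew monoidal category in which the reflexive pairs \eqref{eq:pair} have coequalizers, preserved by tensoring on the right. Then $\wedge$ makes $\cc^I$ a right normal skew monoidal category, and $U\colon\cc^I\to\cc$ is a normal monoidal functor. For every right normal skew monoidal category $\cd$, composition with $U$ is an equivalence, indeed an isomorphism, from the category of monoidal functors $\cd\to\cc^I$ to the category of monoidal functors $\cd\to\cc$. The same conclusions hold whenever $\cc$ satisfies $(*)$.
\end{theorem}

Taking $\cd$ to be terminal, we see that $\cc$ and $\cc^I$ have isomorphic categories of monoids.

\begin{remark}\label{rmk:twice}
This remark is not needed for the proof. It shows that the hypothesis, here or in \cite{LS}, cannot be taken to refer to just one tensoring, since then $q$ need not lift to $\cc^I$.

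Let $\ca=\mathbf{Set}\times\mathbf{Ab}^3$, with initial object $0$, and write $b[2]$ for the kernel of $2$ on an abelian group $b$. There is a monad
$$T_0(E,a,b,c)=(\{\pm1\}\times E,\ a,\ a\oplus b,\ b[2]\oplus c)$$
whose algebra structures consist of an involution of $E$ and homomorphisms $f\colon a\to b$ and $g\colon b[2]\to c$ with $g(f(a[2]))=0$. Let
$$T_1(E,a,b,c)=(\emptyset,\ \bz E,\ (\bz/2)E,\ (\bz/2)E).$$
This is a $T_0$-bimodule: on the left, take $f$ to be reduction and $g$ the identity; on the right, let $\pm1$ act by multiplication. For $n\geq2$ let $T_n$ be constant at $0$. With $\mathbb N$ discrete, the formula $(u,k)\ox(v,n)=(T_nu,k+n)$ makes $\ca\times\mathbb N$ skew monoidal with unit $(0,0)$. The structure maps come from the monad and bimodule structures, or else are determined by initiality of $0$.

The pairs \eqref{eq:pair} are the pairs $T_nT_0u\rightrightarrows T_nu$ for $T_0$-algebras $u$. For $n\neq1$ they have split coequalizers. For $n=1$ the coequalizer is preserved by $T_0$, since all groups in the $b$-coordinate are killed by $2$, and every other $T_j$ sends the whole diagram to $0$. So one tensoring always preserves it. But if $n=1$ and $E$ is a point, the coequalizer is $(\emptyset,\bz/2,\bz/2,\bz/2)$ with $f$ and $g$ forced to be identities, and this is not an algebra.
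\end{remark}

\section{Formal mw-monads}

Let $i\colon A\to B$ be a morphism in a bicategory $\ck$, whose constraints we suppress, and let $i\dashv i^*$ have unit $\eta$ and counit $\epsilon$. As in \cite[Section~7]{LS}, the category $\ck(A,B)$ is skew monoidal with $g\ox f=gi^*f$, $I=i$, $\alpha=1$, $\lambda=\epsilon f$, and $\rho=f\eta$. Its monoids are the formal mw-monads. The functor $u=\ck(i,B)\colon\ck(B,B)\to\ck(A,B)$ is monoidal, with $u_2=g\epsilon fi$ and $u_0=1$.

The following is the comparison of \cite[Theorem~8.2]{LS}, with the coequalizers formed among modules rather than in $\ck(A,B)$.

\begin{theorem}
Suppose that $i$ is opmonadic, so that $u$ is monadic, and that for each $h\colon B\to B$ the functor $\ck(h,B)$ preserves those reflexive coequalizers which exist. Then $\ck(A,B)$ satisfies $(*)$, and $u$ lifts to a monoidal equivalence $\ck(B,B)\simeq\ck(A,B)^I$. In particular, the monoids in $\ck(B,B)$ and in $\ck(A,B)$ form equivalent categories.
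\end{theorem}

\begin{proof}
The monad induced by $\ck(i^*,B)\dashv u$ is $-\ox i$, so the comparison functor $v(g)=(gi,g\epsilon i)$ is an equivalence onto the modules. Since $v(g)\ox v(f)=v(gii^*f)$, tensoring on the right by $v(f)$ corresponds to $\ck(ii^*f,B)$, and so preserves reflexive coequalizers of modules. The pair \eqref{eq:pair} for $v(g)$ and $v(f)$ is the image under $v$ of the pair in
$$\xymatrix@C3.5pc{gii^*ii^*f\ar@<0.6ex>[r]^-{g\epsilon ii^*f}\ar@<-0.6ex>[r]_-{gii^*\epsilon f}&gii^*f\ar[r]^-{g\epsilon f}&gf.}$$
This is a reflexive coequalizer for $f=1$ by monadicity, and hence for all $f$. So $(*)$ holds, and $u_2$ is a coequalizer of \eqref{eq:pair}. The lifting of $u$ given by Theorem~\ref{thm:main} has actions $m_g=g\epsilon i$, and is therefore $v$. Now $v_0=1$, and the equation $v_2\circ q=u_2$ shows that $v_2$ is invertible.
\end{proof}

\end{document}
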